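\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[Def]{Theorem}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Def]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Grm}{\mathcal{G}_{r.mon}}

\title{Deciding realizable monotonicity:\\ a trichotomy for spin systems and undecidability for random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monotone coupling from the past requires a Markov chain to be realizably monotone, a property for which no practical test is known. We determine when such a test exists. For attractive spin systems with spins in a finite poset there are exactly three cases, which can be read off the cover graph: realizable monotonicity is automatic, or is not automatic but decidable in polynomial time, or is NP-complete. For reversible couplings of two simple random walks on a segment the property is NP-hard to test even approximately, and has no small linear description. For two coupled $M/M/1$ queues it is undecidable, and a monotone update rule may exist without any such rule being computable.
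\end{abstract}

\centerline{\textbf{Keywords}}
\noindent Markov processes, coupling from the past, partial ordering, realizable monotonicity, attractive spin systems, NP-completeness, undecidability

\medskip
\noindent\textbf{2020 MSC:} Primary: 60J27. Secondary: 60E15, 60K35, 68Q17, 03D35, 06A07.

\section{Introduction}

The algorithm of Propp and Wilson \cite{PW} samples exactly from the stationary law of a Markov chain by running it from all initial states at once. If the states form a partially ordered set (\emph{poset}) and all copies can be kept in order, it is enough to follow the extremal ones. Two notions of monotonicity arise here. Below, $S$ is a finite or countable poset and $L$ is a generator on $S$ with bounded total jump rates.

\begin{Def}
$L$ is \emph{stochastically monotone} if $e^{tL}$ maps bounded increasing functions to increasing functions for every $t\ge0$.
\end{Def}

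\begin{Def}\label{def:rm}
$L$ is \emph{realizably monotone} if there is a process $(\xi_t)_{t\ge0}$ of increasing maps $S\to S$ such that, for each $x$, the process $(\xi_t(x))$ is a Markov chain with generator $L$ started at $x$.
\end{Def}

In \cite{DLM} the process $(\xi_t)$ is also required to be Markov. Our results hold with either convention. Both notions have versions for families of measures \cite{FM}.

\begin{Def}
Let $A$ and $T$ be posets. A system $(\mu_\alpha)_{\alpha\in A}$ of probabilities on $T$ is \emph{stochastically monotone} if $\mu_\alpha\preceq\mu_\beta$ in the stochastic order whenever $\alpha\le\beta$. It is \emph{realizably monotone} if there is a random increasing map $X:A\to T$ with $X(\alpha)\sim\mu_\alpha$ for all $\alpha$. When the system consists of the rows of a transition matrix, $X$ is called a \emph{monotone update rule}.
\end{Def}

We write $x\lessdot y$ if $y$ covers $x$. The \emph{cover graph} of a poset has these pairs as its edges. A \emph{diamond} consists of elements $o<a,b<d$ with $a,b$ incomparable.

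Realizable monotonicity implies stochastic monotonicity, and earlier work has concentrated on the posets where the converse holds. In discrete time these are the finite posets with acyclic cover graph, by a theorem of Fill and Machida \cite{FM}. Dai Pra, Louis and Minelli \cite{DLM} showed that the class is larger in continuous time and conjectured a description of part of it. Machida proved their conjecture and completed the list.

\begin{theorem}[{\cite{Mac1}}]
The two notions agree for all generators on a finite connected poset if and only if the poset is acyclic, a Y-glued bipartite poset or a W-glued diamond.
\end{theorem}

We shall not need the definitions of these classes. They are narrow, and exclude even the $3\times3$ grid. On most state spaces used in simulation one must therefore examine the given chain. Stochastic monotonicity of a finite chain can be checked in polynomial time, by one maximum flow computation per covering pair. The authors of \cite{DLM} point out that nothing comparable is available for realizable monotonicity. Our aim is to find out when such a criterion exists.

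We begin with spin systems. Let $T$ be a finite poset and give $T^n$ the product order. A \emph{spin system} is a generator on $T^n$ whose jumps change one coordinate. The spin at site $v$ of the configuration $\eta$ jumps to $z\neq\eta_v$ at rate $c_v(\eta,z)$. The system is \emph{attractive} if it is stochastically monotone. In the decision problem $T$ is fixed, and the input is the full table of rational rates.

\begin{theorem}\label{thm:spin}
Let $T$ be a finite poset.
\begin{enumerate}[(a)]
\item If the cover graph of $T$ is a disjoint union of paths, every attractive spin system with spins in $T$ is realizably monotone.
\item If the cover graph has maximal degree two and contains a cycle, and $T$ contains no diamond, then some attractive systems are not realizably monotone, and realizable monotonicity is decidable in polynomial time.
\item In all other cases, that is, if $T$ contains a diamond or its cover graph has a vertex of degree at least three, realizable monotonicity of attractive systems is NP-complete.
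\end{enumerate}
\end{theorem}

For instance, if $T$ has a least and a greatest element, then either $T$ is a chain or the problem is NP-complete. Taking $T=\{0,1\}^2$ shows that it is NP-complete for two-state systems in which two sites may flip together.

We then turn to the product of two chains. Let $J=\{0,\dots,n-1\}$ or $J=\N=\{0,1,\dots\}$, and let $0<p<1$. A \emph{paired walk} with parameter $p$ is a stochastically monotone generator on $J^2$ with the following properties. Its steps lie in $\{-1,0,1\}^2$. It is reversible for the weights $(p/(1-p))^{x_1+x_2}$. Each coordinate is by itself the birth and death chain on $J$ with rates $p$ upwards and $1-p$ downwards.

Put $\|L\|=\sup_x\sum_{y\ne x}|L_{x,y}|$. For finite $S$, let $\Grm(S)$ be the cone of realizably monotone generators. A \emph{linear description of size $s$} of a polyhedron is a system of linear equations and $s$ linear inequalities, with auxiliary variables allowed, whose solution set projects onto it.

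\begin{theorem}\label{thm:grid}
Consider the grids $S_n=\{0,\dots,n-1\}^2$, and let $p=1/2$.
\begin{enumerate}[(a)]
\item Realizable monotonicity of paired walks is NP-complete. For some absolute $\varepsilon_0>0$, it is NP-hard even to distinguish paired walks in $\Grm(S_n)$ from paired walks at distance at least $\varepsilon_0$ from $\Grm(S_n)$.
\item Every linear description of $\Grm(S_{4h})$ has size at least $(3/2)^{h-1}$.
\item For each $k$ there is a paired walk, with $n=O(k)$, which is not realizably monotone although any $k$ copies of it have an order preserving coupling.
\end{enumerate}
\end{theorem}

A paired walk on $\N^2$ is \emph{semilinear} if the rate of each step takes finitely many rational values, each on a finite union of sets defined by integer linear inequalities and congruences. Such a walk has a finite description. For $p=1/3$ it is a positive recurrent coupling of two $M/M/1$ queues.

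\begin{theorem}\label{thm:undec}
Let $p=1/3$.
\begin{enumerate}[(a)]
\item No algorithm decides whether a semilinear paired walk on $\N^2$ is realizably monotone.
\item There is a realizably monotone semilinear paired walk $L$ such that $\Id+L/11$ has a monotone update rule, but no transition matrix $\Id+L/c$, $c>0$, has a computable one.
\end{enumerate}
\end{theorem}

Here an update rule is \emph{computable} if it has the form $x\mapsto\varphi(x,U)$, where $U$ is a sequence of independent fair bits and a Turing machine with access to $U$ almost surely halts on input $x$ with output $\varphi(x,U)$.

Some of the ingredients have precedents. Theorem \ref{thm:spin}(a) is a short consequence of the inverse transform construction of Fill and Machida \cite{FM}; see also \cite{Mac2}. Linear optimization over realizably monotone systems of measures is a minimum cost homomorphism problem, whose complexity was classified by Gupta, Hell, Karimi and Rafiey \cite{GHKR}. Our Corollary \ref{cor:systems} is a membership counterpart of that classification for posets. It does not by itself determine the complexity for spin systems, as case (b) shows.

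The results on walks rest on an identification of realizable monotonicity with the existence of a local hidden variable model in the sense of Bell. Membership in correlation and Bell polytopes is known to be NP-hard \cite{Pit,AIIS}, and a marginal problem for stationary random fields is known to be undecidable \cite{WN}. To prescribe all the rates of a walk we use a device from the zero-knowledge protocol of Cr\'epeau, Massenet, Salvail, Stinchcombe and Yang \cite{CMSSY}.

Section \ref{sec:pre} contains preliminaries. Theorem \ref{thm:spin} is proved in Section \ref{sec:spin}, and Theorems \ref{thm:grid} and \ref{thm:undec} in Section \ref{sec:walk}. In Section \ref{sec:ext} we pass to larger posets and obtain a dichotomy for distributive lattices. Section \ref{sec:con} states some open questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Representing measures}

A finite measure $\Lambda$ on the increasing maps $S\to S$ \emph{represents} $L$ if
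\[
\Lambda\{f:f(x)=y\}=L_{x,y}\qquad\text{for all }x\neq y .
\]
For finite $S$ the next lemma is known; see \cite[Section 2]{DLM} and \cite[Section 1]{Mac1}.

\begin{lemma}\label{lem:rep}
\begin{enumerate}[(i)]
\item If $\Id+L/c$ is a stochastically monotone transition matrix for some $c>0$, then $L$ is stochastically monotone. For finite $S$ the converse holds.
\item If $\Lambda$ has mass $c$ and represents $L$, then $\Lambda/c$ is the law of a monotone update rule for $\Id+L/c$, and $L$ is realizably monotone.
\item If $L$ is realizably monotone, there are generators $L'$ with a representing measure and with $\|L'-L\|$ arbitrarily small. If $S$ is finite, $L$ itself has a representing measure.
\end{enumerate}
\end{lemma}

\begin{proof}
With $P=\Id+L/c$ we have $e^{tL}=e^{-ct}\sum_k(ct)^kP^k/k!$. This gives the first part of (i), and the converse is \cite[Lemma 1.3]{Mac1}. For (ii), compose independent maps of law $\Lambda/c$ at the times of a Poisson process of rate $c$; the resulting process is Markov. For (iii), the law of $\xi_t$ divided by $t$ represents $(e^{tL}-\Id)/t$, which tends to $L$ in norm as $t\to0$. For finite $S$ the generators with a representing measure form a finitely generated cone, which is closed.
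\end{proof}

By Carath\'eodory's theorem, a representing measure on a finite poset can be chosen with at most $|S|^2$ atoms. Given the atoms, the weights are found by linear programming. Hence realizable monotonicity of finite chains is in NP, and the same argument applies to systems of measures.

\subsection{Posets whose cover graph is a union of paths}

The following construction is due to Fill and Machida \cite{FM}. Let $\le_C$ be a partial order on an interval of $\Z$, generated by covering relations between consecutive integers. For a finitely supported measure $\nu$ put $F_\nu(k)=\nu(-\infty,k]$ and $Q_\nu(u)=\min\{k:F_\nu(k)\ge u\}$, where $(-\infty,k]$ and the minimum refer to the usual order of $\Z$.

\begin{lemma}\label{lem:path}
For measures $\nu,\nu'$ of the same mass $m$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\nu\preceq\nu'$ with respect to $\le_C$;
\item $F_\nu(k)\le F_{\nu'}(k)$ unless $k<_Ck+1$, and $F_\nu(k)\ge F_{\nu'}(k)$ unless $k+1<_Ck$;
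\item $Q_\nu(u)\le_C Q_{\nu'}(u)$ for all $u\in(0,m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $(-\infty,k]$ is an up-set unless $k<_Ck+1$, and a down-set unless $k+1<_Ck$. So (i) implies (ii). Assume (ii), and let $i=Q_\nu(u)$ and $j=Q_{\nu'}(u)$. If $i<j$, then $F_\nu(k)\ge u>F_{\nu'}(k)$ for $i\le k<j$, whence $i<_Ci+1<_C\dots<_Cj$. The case $i>j$ is symmetric. Finally, (iii) provides an ordered coupling and so implies (i).
\end{proof}

Using one uniform variable $u$ for all indices, we see that a stochastically monotone system on a union of paths is realizably monotone.

\section{Spin systems: the classification of spin posets}\label{sec:spin}

\subsection{Reduction to a single site}

\begin{lemma}\label{lem:site}
A spin system is realizably monotone if and only if, for each site $v$, there is a finite measure $\Lambda_v$ on the increasing maps $X:T^n\to T$ such that
\begin{equation}\label{eq:site}
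\Lambda_v\{X:X(\eta)=z\}=c_v(\eta,z)\qquad\text{for all }\eta\text{ and all }z\ne\eta_v .
\end{equation}
\end{lemma}

\begin{proof}
Given a representing measure, take its image under $f\mapsto f(\cdot)_v$. Conversely, each $X$ defines an increasing map of $T^n$, which replaces $\eta_v$ by $X(\eta)$. The images of the measures $\Lambda_v$ add up to a representing measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spin}(a)]
Choose $c$ such that $P=\Id+L/c$ is stochastically monotone. The laws of the $v$-th spin under $P(\eta,\cdot)$ form a stochastically monotone system on $T$, indexed by $T^n$. By Lemma \ref{lem:path} it is realized by a random increasing map. The law of this map, multiplied by $c$, satisfies \eqref{eq:site}.
\end{proof}

\subsection{Encoding a colouring by sliding tokens}

We regard the atoms of a measure as tokens on the cover graph. When one token slides along an edge, the monotone coupling of the two measures is unique, so that each token carries an event with it. On a connected graph other than a path, two tokens can exchange places. This allows us to impose equations between events.

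\begin{lemma}\label{lem:token}
Let $T_0$ be a fixed finite poset whose cover graph is not a union of paths. From a finite graph $H$ one can construct in polynomial time a poset $A$, a stochastically monotone system $(\mu_\alpha)_{\alpha\in A}$ on $T_0$ with weights in $\frac14\Z$, and an increasing map $\alpha\mapsto t_\alpha$ from $A$ to $T_0$, with the following properties.
\begin{enumerate}[(i)]
\item If $H$ is $3$-colourable, the system is realizably monotone.
\item Suppose that, for some $c\ge0$, there are $T_0$-valued functions $Y_\alpha$ on a measure space, almost everywhere increasing in $\alpha$, with laws $\mu_\alpha+c\delta_{t_\alpha}$. Then $H$ is $3$-colourable.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Moves.} Work in a component of the cover graph which is not a path. It has three distinct vertices $b_1,b_2,b_3$, any two of which are joined by a path avoiding the third: take three points of a cycle, or three neighbours of one vertex.

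Two labelled tokens can be moved from any pair of distinct vertices to any other pair, one edge at a time, without ever meeting. For unlabelled tokens this holds in every connected graph. Indeed, if one token blocks the path of the other, the blocking token can complete the path and the other can take its place. Labels at $b_1,b_2$ are exchanged by the moves $b_1\to b_3$, $b_2\to b_1$, $b_3\to b_2$.

\emph{Construction.} For vertices $v$, edges $e$ and colours $k\in\{1,2,3\}$, introduce symbols $[v,k]$ of mass $1/4$, symbols $[v]$ and $[e,k]$ of mass $1/2$, and one symbol $\Omega$ of mass $3/4$. Write $m(s)$ for the mass of a symbol $s$. Consider the formal equations
\begin{equation}\label{eq:formal}
[v]=[v,1]\sqcup[v,2],\qquad \Omega=[v]\sqcup[v,3],\qquad [uv,k]=[u,k]\sqcup[v,k].
\end{equation}
Each element $\alpha$ of $A$, called a \emph{node}, will carry two or three tokens at distinct vertices, with positive masses adding up to $1$. These define $\mu_\alpha$. One token is called \emph{idle}, and $t_\alpha$ is its position.

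Each symbol $s$ has a node, with a token of mass $m(s)$ at $b_1$ and the idle token at $b_3$. Each equation $s=s_1\sqcup s_2$ has a node, with tokens of masses $m(s_1),m(s_2)$ at $b_1,b_2$ and the idle token at $b_3$. We join the node of the equation to the nodes of its three symbols by sequences of new nodes. In each step one token moves along one edge.
\begin{itemize}
\item To reach $s$, slide the second token to $b_1$, avoiding $b_3$, and merge it with the first.
\item To reach $s_1$, slide the second token to $b_3$, avoiding $b_1$, and merge it into the idle token.
\item To reach $s_2$, slide the first token to $b_3$, avoiding $b_2$, and merge it into the idle token. Then move the two remaining tokens to $b_1$ and $b_3$ without meeting.
\end{itemize}
Order the two nodes of each step as the two positions of the moving token are ordered. The measure increases strictly along each such relation. Hence these relations generate a partial order on $A$, for which the system is stochastically monotone and $t_\alpha$ is increasing. The number of nodes is linear in the size of $H$.

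\emph{Proof of (i).} Permute the colours of a proper colouring uniformly at random, and let $\Omega$ be an independent event of probability $3/4$. Let $[v,k]$ be the event that $\Omega$ occurs and $v$ has colour $k$, and define $[v]$ and $[e,k]$ by \eqref{eq:formal}. All equations hold, and every symbol has probability equal to its mass.

At the nodes of symbols and equations, give each non-idle token the event of its symbol, and give the idle token the complement. Tokens keep their events as they slide and pool them when they merge. This is consistent at the ends of all three sequences. Let $X(\alpha)$ be the position of the token whose event occurs. Then $X$ is increasing and $X(\alpha)\sim\mu_\alpha$.

\emph{Proof of (ii).} The term $c\delta_{t_\alpha}$ only makes the idle token heavier. Consider a step from $\alpha$ to $\beta$ in which a token moves from $z$ to $z'$. Assume $z\lessdot z'$, the other case being dual. Then $Y_\alpha\le Y_\beta$, and the two laws differ by a positive multiple of $\delta_{z'}-\delta_z$.

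Suppose that $(Y_\alpha,Y_\beta)=(y,y')$ with $y<y'$ on a set of positive measure. Every up-set containing $y'$ but not $y$ then gains mass, and so contains $z'$ but not $z$. Applying this to $\{t:t\ge y'\}$ and $\{t:t\not\le y\}$ gives $z\le y<y'\le z'$. Hence $(y,y')=(z,z')$. The law of $Y_\beta$ gives no mass to $z$. Therefore, almost everywhere, $Y_\beta=z'$ on $\{Y_\alpha=z\}$ and $Y_\beta=Y_\alpha$ elsewhere.

So the level sets of $Y$ follow the tokens, and are pooled when tokens merge. Consequently the sets $E(s)=\{Y_s=b_1\}$ satisfy \eqref{eq:formal} up to null sets. The set $E(\Omega)$ has measure $3/4$. Almost every point of it lies in exactly one $E([v,k])$ for each $v$, and never in both $E([u,k])$ and $E([v,k])$ for an edge $uv$. Such a point defines a proper colouring.
\end{proof}

Taking $c=0$ and recalling Lemma \ref{lem:path}, we obtain a dichotomy for systems of measures.

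\begin{cor}\label{cor:systems}
Fix a finite poset $T$, and consider stochastically monotone systems on $T$ with arbitrary finite index poset. If the cover graph of $T$ is a union of paths, they are all realizably monotone. Otherwise, deciding realizable monotonicity is NP-complete.
\end{cor}

\subsection{Diamonds and branch points}

For a spin system the index poset must be all of $T^n$, and $n$ must be logarithmic in $|A|$ if the table of rates is to have polynomial size.

\begin{proof}[Proof of Theorem \ref{thm:spin}(c)]
If $T$ contains a diamond $o<a,b<d$, let $T_0$ be this diamond. Otherwise the cover graph has a vertex $u$ with three neighbours $a,b,w$. After reversing the order if necessary, we may assume that $a$ and $b$ cover $u$. They have no common upper bound, since there is no diamond. Let $T_0=\{u,a,b,w\}$, and let $o\in\{u,w\}$ be its least element. In both cases Lemma \ref{lem:token} applies to $T_0$ with the induced order.

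For $t\in T$ define $\theta(t)$ as follows. It is $a$ if $t\ge a$ and $t\not\ge b$, and it is $b$ if $t\ge b$ and $t\not\ge a$. It is $d$ if $t$ is above both, which can occur only in the first case. It is $o$ otherwise. The map $\theta$ is increasing and fixes $V=\{o,a,b\}$.

Given $H$, take $A$, $\mu_\alpha$ and $t_\alpha$ from Lemma \ref{lem:token}. Identify the nodes with distinct words of $\{a,b\}^q$, where $q=\lceil\log_2|A|\rceil$. Adjoin to $A$ a least element $\bot$ and, in the first case, a greatest element $\top$. Put $\mu_\bot=\delta_o$ and $\mu_\top=\delta_d$. For $(x,y,z)\in V^q\times V^q\times V$ define
\[
\lambda(x,y,z)=
\begin{cases}
x&\text{if }z=a\text{ and }x\in A,\\
y&\text{if }z=b\text{ and }y\in A,\\
\min\nolimits_A(x,y)&\text{if }z=o\text{ and }x,y\text{ are comparable nodes of }A,\\
\bot&\text{otherwise.}
\end{cases}
\]
The words of $A$ are maximal in $V^q$, and $a,b$ are maximal in $V$. It follows that $\lambda$ is increasing. Extend it to $\zeta\in T^{2q+1}$ by applying $\theta$ to every coordinate, with the value $\top$ if a letter $d$ appears. The extension is increasing too.

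Write a configuration of $T^{2q+2}$ as $(t,\zeta)$, where $t$ is the spin at site $0$. Let this spin be resampled at rate $1$ from $\mu_{\lambda(\zeta)}$, and let the other spins stay fixed. The system is attractive by Lemma \ref{lem:rep}(i), and its table has size polynomial in $|A|$.

If $H$ is $3$-colourable, let $X$ realize $(\mu_\alpha)$, with $X(\bot)=o$ and $X(\top)=d$. The law of the map $(t,\zeta)\mapsto X(\lambda(\zeta))$ satisfies \eqref{eq:site}.

Conversely, let $\Lambda_0$ satisfy \eqref{eq:site}. Adding mass to the projection $(t,\zeta)\mapsto t$, we may assume that its total mass is $1+c$ with $c\ge0$. Then $X(t,\zeta)$ has law $\mu_{\lambda(\zeta)}+c\delta_t$. We use the fact that two ordered functions with the same law agree almost everywhere.

Fix a node $\alpha$. The points $(\alpha,y,a)$, $y\in V^q$, have label $\alpha$ and a least element. The same is true of the points $(x,\alpha,b)$, $x\in V^q$. The point $(\alpha,\alpha,o)$ has label $\alpha$ and lies below a point of each family. Hence $X(t_\alpha,\cdot)$ has almost everywhere one common value $Y_\alpha$ on both families. If $\alpha\le\beta$ in $A$, the point $(\alpha,\beta,o)$ has label $\alpha$, and so
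\[
Y_\alpha=X\big(t_\alpha,(\alpha,\beta,a)\big)=X\big(t_\alpha,(\alpha,\beta,o)\big)\le X\big(t_\beta,(\alpha,\beta,b)\big)=Y_\beta .
\]
By Lemma \ref{lem:token}(ii), $H$ is $3$-colourable. Since $3$-colourability is NP-complete, the proof is finished.
\end{proof}

\subsection{Cycles}

Let $T$ be as in Theorem \ref{thm:spin}(b). Its components are paths and cycles. Each cycle has at least two maximal elements, since otherwise it would contain a diamond.

\begin{proof}[Proof of Theorem \ref{thm:spin}(b)]
\emph{The two notions differ.} Let $C$ be a cycle of $T$. If $C$ has $k\ge3$ maximal elements, its extremal elements form an induced $k$-crown. If it has two maximal elements and more than four points, it contains an induced copy of the poset with covering relations $a\lessdot w\lessdot c$, $a\lessdot d$, $b\lessdot c$, $b\lessdot d$. Every poset containing either of these as an induced subposet carries a stochastically monotone generator which is not realizably monotone \cite[Proposition 4.4 and Remark 4.6]{DLM}. This gives an example with $n=1$.

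There remains the bowtie $C=\{a,b,c,d\}$, with $a,b<c,d$. Take three sites, and resample the first spin at rate $1$ from
\[
\tfrac12(\delta_a+\delta_b),\qquad\tfrac12(\delta_a+\delta_c),\qquad\tfrac12(\delta_a+\delta_d),\qquad\tfrac12(\delta_c+\delta_d),
\]
according as neither of the other spins, only the second, only the third, or both are equal to $c$. This system is attractive. If \eqref{eq:site} held, some map $X$ of positive weight would have $X(a,a,a)=b$. The rates and monotonicity then force $X(a,c,a)=c$ and $X(a,a,c)=d$. This leaves no possible value for $X(a,c,c)$.

\emph{Lifting increasing maps.} Number the points of each component $C$ of $T$ consecutively as $0,\dots,\ell-1$, where $\ell=|C|$. Let $\widetilde C$ be $\Z$, with the order generated by declaring that one of two consecutive integers covers the other when their residues mod $\ell$ do so along that edge of $C$. (If $C$ is a path, $\widetilde C$ is a disjoint union of copies of $C$.) Reduction mod $\ell$ is increasing, and Lemma \ref{lem:path} applies to $\widetilde C$.

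For $z\le z'$ in $C$ there is a unique chain of covering relations from $z$ to $z'$. Let $\Delta(z,z')$ be its signed length. Then $\Delta$ is additive along chains and $|\Delta|<\ell$. If $k$ is a lift of $z$, then $k+\Delta(z,z')$ is a lift of $z'$ lying above $k$ in $\widetilde C$.

Let $R=C_1\times\dots\times C_n$ be a component of $T^n$, with $\ell_v=|C_v|$. A covering pair $\eta\lessdot\zeta$ of $R$ changes one coordinate $v$. Say that it \emph{wraps} if $C_v$ is a cycle and $\{\eta_v,\zeta_v\}=\{\ell_v-1,0\}$. For $w\in\Z^n$, put $s_w(\eta,\zeta)=w_v$ if the pair wraps with $\zeta_v=0$, put $s_w(\eta,\zeta)=-w_v$ if it wraps with $\eta_v=0$, and put $s_w(\eta,\zeta)=0$ otherwise.

We claim that $X:R\to C$ is increasing if and only if it is the reduction mod $\ell$ of a map $\widetilde X:R\to\Z$ such that $|\widetilde X|\le(n+1)|T|^2$ and, for some $w$ with all $|w_v|\le|T|$,
\begin{equation}\label{eq:lift}
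\widetilde X(\eta)\le_{\widetilde C}\widetilde X(\zeta)+\ell\,s_w(\eta,\zeta)\qquad\text{whenever }\eta\lessdot\zeta .
\end{equation}
Sufficiency is clear. For necessity, give the edge $\eta\lessdot\zeta$ the increment $\Delta(X(\eta),X(\zeta))$, with the opposite sign when it is traversed downwards. Two adjacent edges in different coordinate directions span a square with a least and a greatest corner. By additivity, the increments around such a square add up to zero.

The edges which do not wrap form a product of paths, whose cycles are generated by squares. On these edges the increments are therefore the differences of a function $\widetilde X$. We normalize it by $\widetilde X(0)=X(0)$. It lifts $X$ and satisfies the stated bound. If $C_v$ is a cycle, the increments around it, in the direction $0,1,\dots,\ell_v-1,0$, add up to a multiple $\ell w_v$ of $\ell$ with $|w_v|\le|T|$. The squares show that $w_v$ does not depend on the other coordinates. Put $w_v=0$ if $C_v$ is a path. Then
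\[
\widetilde X(\eta)+\Delta(X(\eta),X(\zeta))=\widetilde X(\zeta)+\ell s_w(\eta,\zeta)
\]
for every covering pair, which proves the claim.

\emph{A linear program.} Fix a site $v$. Condition \eqref{eq:site} can be solved separately on each component $R$, because an increasing map on $R$ extends to $T^n$ by $\eta\mapsto\eta_v$ outside $R$. An increasing map sends $R$ into one component $C$ of $T$.

For each $C$, each $w$ as above and each $\eta\in R$, introduce an unknown nonnegative measure $\nu^{C,w}_\eta$ on the integers of absolute value at most $(n+1)|T|^2$. Impose the following conditions.
\begin{itemize}
\item The mass of $\nu^{C,w}_\eta$ does not depend on $\eta$.
\item If $\eta\lessdot\zeta$, then $\nu^{C,w}_\eta$ is stochastically smaller in $\widetilde C$ than the translate of $\nu^{C,w}_\zeta$ by $\ell s_w(\eta,\zeta)$.
\item For $z\in C$ with $z\ne\eta_v$, we have $\sum_w\nu^{C,w}_\eta(z+\ell\Z)=c_v(\eta,z)$.
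\end{itemize}
By Lemma \ref{lem:path}(ii), these are linear conditions. A measure satisfying \eqref{eq:site} gives a solution, by lifting each map and sorting the maps according to $(C,w)$. Conversely, given a solution, put $\widetilde X(\eta)=Q_{\nu^{C,w}_\eta}(u)$, with $u$ distributed according to Lebesgue measure. Quantiles commute with translations, so Lemma \ref{lem:path}(iii) gives \eqref{eq:lift}. Reducing mod $\ell$ and summing over $(C,w)$ gives \eqref{eq:site} on $R$.

There are $(2|T|+1)^n\le|T|^{3n}$ vectors $w$. Hence the program has size polynomial in $|T|^n$, and can be solved in polynomial time.
\end{proof}

\section{Random walks in the plane}\label{sec:walk}

\subsection{The walk associated with an overlap matrix}

Let $\mathcal I=\{0,\dots,m-1\}$ and $J=\{0,\dots,2m-1\}$, or let $\mathcal I=J=\N$. An \emph{overlap matrix} is a symmetric function $r:\mathcal I^2\to[0,1]$ with $r(i,i)=1$. A \emph{model} of $r$ is a family of sets $(E_i)$ in a finite measure space such that $E_i\cap E_j$ has measure $r(i,j)$ for all $i,j$. The mass of the model is that of the space.

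Call $\{2i,2i+1\}$ the $i$-th \emph{even block} of $J$, and call the subsets $\{2i+1,2i+2\}$ of $J$ its \emph{odd blocks}. To \emph{refresh} a coordinate in its block means to move it to the upper point with probability $p$, and to the lower point otherwise. A point lying in no odd block is left fixed by an odd refreshment.

Define $L^r$ on $J^2$ as follows. Each coordinate is separately refreshed in its odd block at rate $1$. Moreover, when the coordinates lie in the even blocks $i$ and $j$:
\begin{itemize}
\item at rate $r(i,j)$ both are refreshed in these blocks, with independent coins;
\item at rate $1-r(i,j)$ only the first is refreshed, and at rate $1-r(i,j)$ only the second.
\end{itemize}

\begin{lemma}
$L^r$ is a paired walk.
\end{lemma}

\begin{proof}
Each coordinate is refreshed in each of its blocks at total rate $1$, whatever the other coordinate is. This gives the marginals. Refreshments are reversible for the stated weights, and $r(i,j)$ is constant on each product of even blocks. This gives reversibility.

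Write $\Id+L^r/4=K/2+K_1/4+K_2/4$, where $K_1,K_2$ are the odd refreshments. These are stochastically monotone. Under $K$, the even refreshment is applied to both coordinates with probability $r(i,j)/2$, to neither with the same probability, and to each one alone with probability $(1-r(i,j))/2$. In particular, each coordinate is refreshed with probability $1/2$.

To compare $x$ with $x+(1,0)$, use the same decision and the same coin for their second coordinates. If the first coordinates lie in the same even block, use the same decision and coin for them too. If they do not, they stay in order however the coupling is completed. The pair $x$, $x+(0,1)$ is treated in the same way. So $K$ is stochastically monotone, and Lemma \ref{lem:rep}(i) applies.
\end{proof}

\begin{prop}\label{prop:bell}
\begin{enumerate}[(i)]
\item If $r$ has a model of mass $M$, then $L^r$ has a representing measure of mass $M+2$.
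\item If $\Lambda$ represents a generator $L'$ with $\|L'-L^r\|\le\varepsilon$, there are sets of maps $\Theta_i$ such that
\[
|\Lambda(\Theta_i\cap\Theta_j)-r(i,j)|\le64\varepsilon\qquad\text{for all }i,j .
\]
Whether $f\in\Theta_i$ is determined by $f(2i,0)$ and $f(2i+1,0)$.
\end{enumerate}
In particular, for finite $\mathcal I$ the walk $L^r$ is realizably monotone if and only if $r$ has a model.
\end{prop}

\begin{proof}
(i) Take a point $\omega$ of the model and one coin for each coordinate. Refresh a coordinate in its even block $i$, using its coin, exactly when $\omega\in E_i$. This is a product of two increasing maps of $J$, and it produces the required even rates. The odd refreshments are represented by increasing maps of total mass $2$.

(ii) Write $f=(f_1,f_2)$, and put $\kappa_0=p$ and $\kappa_1=1-p$. Define
\[
A_{i,0}(y)=\{f:f_1(2i,y)>2i\},\qquad A_{i,1}(y)=\{f:f_1(2i+1,y)<2i+1\}.
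\]
These two sets are disjoint, because $f$ is increasing. For the same reason, the sets $A_{i,a}(y)$ are nested as $y$ varies. Each has measure within $\varepsilon$ of $\kappa_a$. Hence $A_{i,a}(y)$ differs from $A_{i,a}(0)$ by a set of measure at most $2\varepsilon$. Define $B_{j,b}(x)$ in the same way for the second coordinate.

The rates at the point $(2i+a,2j+b)$ give
\[
\big|\Lambda\big(A_{i,a}(2j+b)\cap B_{j,b}(2i+a)\big)-r(i,j)\kappa_a\kappa_b\big|\le\varepsilon .
\]
The same estimate therefore holds for $A_{i,a}(0)\cap B_{j,b}(0)$, with $5\varepsilon$ in place of $\varepsilon$. Put $\Theta_i=A_{i,0}(0)\cup A_{i,1}(0)$ and $\Phi_j=B_{j,0}(0)\cup B_{j,1}(0)$. Summing over $a$ and $b$, we get
\[
|\Lambda(\Theta_i\cap\Phi_j)-r(i,j)|\le20\varepsilon .
\]
The sets $\Theta_j$ and $\Phi_j$ have measure at most $1+2\varepsilon$, and $r(j,j)=1$. So $\Lambda(\Theta_j\triangle\Phi_j)\le44\varepsilon$, and (ii) follows.
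\end{proof}

\begin{remark}
In the language of Bell inequalities, the blocks $i,j$ are the settings of two observers, and the decisions to refresh are their outcomes. Stochastic monotonicity holds because the law of each outcome does not depend on the other setting. Realizable monotonicity asks for one joint law of the outcomes for all settings.
\end{remark}

\subsection{The overlap matrix of a graph}

We want to encode a graph in a matrix which has a model exactly when the graph is $3$-colourable. All entries must be written down without knowing a colouring. Following \cite{CMSSY}, we split each colour into two random shares.

Let $H$ be a finite or countable simple graph. A \emph{query} is a pair $s=(e,\sigma)$, where $e$ is an edge and $\sigma\in\{+,-\}$. An \emph{index} is a triple $(e,\sigma,a)$, where $a$ is one of the nine functions from the endpoints of $e$ to $\Z_3$. Define $r_H\big((e,\sigma,a),(e',\sigma',a')\big)$ by the following table, in which $\mathbf 1[\cdot]$ is an indicator.
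\[
\begin{array}{l|ccc}
 & e=e'=\{u,v\} & e\cap e'=\{v\} & e\cap e'=\emptyset\\ \hline
\sigma=\sigma' & \mathbf 1[a=a'] & \frac13\mathbf 1[a_v=a'_v] & \frac19\\[2pt]
\sigma\ne\sigma' & \frac16\mathbf 1[a_u+a'_u\ne a_v+a'_v] & \frac19 & \frac19
\end{array}
\]
For any two queries, the $81$ corresponding entries add up to $9$. After numbering the indices, we write $L^H$ for $L^{r_H}$.

\begin{lemma}\label{lem:col}
\begin{enumerate}[(i)]
\item If $H$ is $3$-colourable, then $r_H$ has a model of mass $9$.
\item Suppose that $H$ is finite, and that there are sets $E_i$ whose pairwise intersections have measures within $\eta\le1/100$ of $r_H$. Then some $3$-colouring of $H$ has a proportion at most $300\eta$ of monochromatic edges.
\item Given a model of $r_H$, there is a set $\Omega$ of measure $9$, almost every point of which defines a proper colouring. Membership in $\Omega$ and the colour of any given vertex are read from finitely many specified sets $E_i$.
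\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(c_v)$ be a proper colouring with values in $\Z_3$, composed with a uniform random permutation of $\Z_3$. Let the $c_v^+$ be independent uniform elements of $\Z_3$, independent of $(c_v)$, and put $c_v^-=c_v-c_v^+$. Let $E_{e,\sigma,a}$ be the event that $c^\sigma$ restricted to $e$ equals $a$. Multiply the probability measure by $9$.

Shares of one sign are independent and uniform, which gives the first row of the table. For opposite signs and $e\ne e'$, both shares are seen for at most one vertex. Its colour is uniform, so the four shares are independent and uniform. For opposite signs and $e=e'$, the four shares are uniform among the $54$ choices which give different colours. This gives the second row.

(ii) Let $g_s=\sum_a\mathbf 1_{E_{s,a}}$. Then $|\int g_s-9|\le9\eta$ and $|\int g_sg_{s'}-9|\le81\eta$ for all queries $s,s'$. Hence $\int(g_s-g_{s'})^2\le324\eta$. Fix a query $s_0$ and put $\Omega=\{g_{s_0}=1\}$. For integers $g\geq0$ we have $\mathbf 1[g=1]\ge2g-g^2$, so $\Omega$ has measure at least $9-99\eta$. For each $s$, we have $g_s=1$ on $\Omega$ outside a set of measure $324\eta$. Where $g_s=1$, the query $s$ has a well-defined answer $a$.

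For each non-isolated vertex $v$ fix an edge $e_v$ containing it. At a point of $\Omega$, colour $v$ by the sum of the $v$-entries of the answers to $(e_v,+)$ and $(e_v,-)$. Use the colour $0$ if one of these answers is undefined.

An edge $e=\{u,v\}$ can be monochromatic only in one of two cases. In the first, one of the six queries on $e,e_u,e_v$ has no well-defined answer. In the second, the answers correspond to a zero of $r_H$ for one of the five pairs
\[
\{(e,+),(e,-)\},\qquad\{(e,\sigma),(e_u,\sigma)\},\qquad\{(e,\sigma),(e_v,\sigma)\}\qquad(\sigma=\pm).
\]
These cases cover a part of $\Omega$ of measure at most $(6\cdot324+5\cdot81)\eta=2349\eta$. The average over $\Omega$ of the proportion of monochromatic edges is thus at most $2349\eta/(9-99\eta)\le300\eta$.

(iii) Apply the same construction with $\eta=0$. There are countably many exceptional sets, and all are null.
\end{proof}

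\subsection{The square grid}

We use two known results. First, for some $\delta\in(0,1)$ it is NP-hard to distinguish $3$-colourable graphs from graphs in which every $3$-colouring has a proportion at least $\delta$ of monochromatic edges \cite{Pet}. Second, let $\mathrm{CUT}_h$ be the polytope of arrays $d(i,j)=\mathbb P(\tau_i\ne\tau_j)$, where $\tau_1,\dots,\tau_h$ are random signs. It is affinely isomorphic to the correlation polytope in $h-1$ variables \cite{DL}. By \cite{KW}, its linear descriptions therefore have size at least $(3/2)^{h-1}$.

\begin{proof}[Proof of Theorem \ref{thm:grid}]
(a) The walk $L^H$ lives on a grid whose side is $36$ times the number of edges of $H$, and it can be computed in polynomial time. If $H$ is $3$-colourable, $L^H$ is realizably monotone by Lemma \ref{lem:col}(i) and Proposition \ref{prop:bell}(i). Put $\varepsilon_0=\delta/(64\cdot300)$. If $L^H$ is at distance less than $\varepsilon_0$ from $\Grm$, then Proposition \ref{prop:bell}(ii) and Lemma \ref{lem:col}(ii) give a colouring in which the proportion of monochromatic edges is less than $\delta$.

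(b) Use the $2h$ indices $(i,\sigma)$, with $1\le i\le h$ and $\sigma=\pm$. For a symmetric array $d$ with zero diagonal, put
\[
r_d\big((i,\sigma),(j,\sigma')\big)=
\begin{cases}1-d(i,j)&\text{if }\sigma=\sigma',\\ d(i,j)&\text{if }\sigma\ne\sigma'.\end{cases}
\]
Suppose $d\in\mathrm{CUT}_h$. Multiply all the signs by an independent uniform sign and double the measure. The events $\{\tau_i=\sigma\}$ then form a model of $r_d$ of mass $2$.

Conversely, in a model of $r_d$ the sets $E_{i,+}$ and $E_{i,-}$ are disjoint up to a null set. Their union has measure $2$, and any two such unions intersect in measure $2$. So the unions coincide. On this common set, with half the measure, they define random signs which show that $d\in\mathrm{CUT}_h$.

The map $d\mapsto L^{r_d}$ is affine, and its rates are nonnegative only if all entries of $d$ lie in $[0,1]$. By Proposition \ref{prop:bell}, the preimage of $\Grm(S_{4h})$ under this map is $\mathrm{CUT}_h$. A linear description of the former thus yields one of the latter, of the same size.

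(c) Let $H$ be the wheel whose rim has the least odd length $\ell>\max(k,2)$. It has $2\ell$ edges and is not $3$-colourable, so $L^H$ is not realizably monotone. Every subgraph with fewer edges is $3$-colourable.

The even blocks occupied by $k$ points of the grid involve at most $2k<2\ell$ edges. Take a model of $r_H$ on the indices of these edges, and let $E_i$ be empty for the other indices. The maps of Proposition \ref{prop:bell}(i) are increasing and give the correct rates at the $k$ points. Doing this for each $k$-tuple defines an order preserving Markovian coupling of $k$ copies.
\end{proof}

\subsection{The quarter plane}

A finite list of positive fractions defines a partial map $g$ of the positive integers. One multiplies $n$ by the first fraction in the list for which the product is an integer. If there is none, $g(n)$ is undefined and the orbit \emph{stops} at $n$. Conway \cite{Con} found a list with the following property: for every partial recursive function $\psi$ there is an integer $b$ such that the orbit of $n_k=b\,2^{2^k}$ stops at $2^{2^j}$ if and only if $\psi(k)=j$.

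Choose $\psi$ such that $K_0=\psi^{-1}(0)$ and $K_1=\psi^{-1}(1)$ are recursively inseparable, that is, no decidable set contains $K_0$ and avoids $K_1$. The orbit of $n_k$ stops at $2$ exactly when $k\in K_0$, and at $4$ exactly when $k\in K_1$. Since some orbits stop, the fraction $1$ is not in the list, and so $g(n)\ne n$.

For a positive integer $z\ne2$, define a graph $H(z)$ with vertices $n,n',n'',n^*$ for $n\ge1$. Put $h(n)=g(n)$ if this is defined, and $h(n)=n^*$ otherwise. The edges are $\{z,2\}$ and, for each $n$,
\[
\{n,n'\},\quad\{n,n''\},\quad\{n',n''\},\quad\{n',h(n)\},\quad\{n'',h(n)\}.
\]
In a proper $3$-colouring, $n$ and $h(n)$ have the same colour. So if the orbit of $z$ stops at $2$, a finite subgraph of $H(z)$ is not $3$-colourable. Otherwise $H(z)$ is $3$-colourable. Indeed, give $n$ and $n^*$ the colour $0$ if the orbit of $n$ stops at $2$, and the colour $1$ if it does not. Then give $n'$ and $n''$ the two remaining colours.

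Give the edge $\{z,2\}$ the number $0$, and the five displayed edges the numbers $5n-4,\dots,5n$. Give the indices of edge number $e$ the numbers $18e,\dots,18e+17$, in a fixed pattern. The graph of $g$ is definable in Presburger arithmetic $(\N,+,<)$, since it involves only divisibility and multiplication by constants. The same is then true of the relation that a given endpoint of one edge equals a given endpoint of another. Hence it is true of the finitely many level sets of $r_{H(z)}$, and of the level sets of the rates of $L^{H(z)}$. Presburger definable sets are effectively semilinear \cite{GS}. So $L^{H(z)}$ is a semilinear paired walk, and its description can be computed from $z$.

\begin{proof}[Proof of Theorem \ref{thm:undec}]
(a) Let $k\ge1$ and $H=H(n_k)$. If $k\notin K_0$, then $H$ is $3$-colourable. By Lemma \ref{lem:col}(i) and Proposition \ref{prop:bell}(i), $L^H$ has a representing measure of mass $11$, and is realizably monotone.

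Conversely, suppose that $L^H$ is realizably monotone. By Lemma \ref{lem:rep}(iii) and Proposition \ref{prop:bell}(ii), the matrix $r_H$ has approximate models with arbitrarily small error $\eta$. By Lemma \ref{lem:col}(ii), every finite subgraph of $H$ is $3$-colourable. Hence $k\notin K_0$. Since $K_0$ is undecidable, (a) follows.

(b) Take $L=L^{H(4)}$. The orbit of $4$ stops at $4$, so $H(4)$ is $3$-colourable. As above, $L$ has a representing measure of mass $11$, which gives the existence statements.

Suppose that $\varphi$ is a computable monotone update rule for $\Id+L/c$. Then $c$ times the law of $\varphi(\cdot,U)$ represents $L$. Proposition \ref{prop:bell}(ii), with $\varepsilon=0$, gives a model of $r_{H(4)}$. Let $\Omega$ and the random colouring be as in Lemma \ref{lem:col}(iii), and put
\[
\pi_k=\mathbb P\big(\Omega\text{ occurs, and }n_k\text{ has the same colour as }2\big).
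\]
If $k\in K_0$, then $\pi_k=9/c$. If $k\in K_1$, then $n_k$ has the colour of $4$, which is adjacent to $2$, and so $\pi_k=0$.

The event in question depends on finitely many specified values $\varphi(x,U)$. We can therefore compute $\pi_k$ to any precision, by running the machine on longer and longer bit strings until the undecided ones have small total probability. Comparing a sufficiently accurate approximation with a fixed rational number in $(0,9/c)$ separates $K_0$ from $K_1$. This is a contradiction.
\end{proof}

\section{Extensions to larger posets}\label{sec:ext}

Failure of the equivalence between the two notions does not always pass to larger posets \cite[Section 4]{DLM}. The lower bound for grids does pass, because a grid is a lattice.

\begin{prop}\label{prop:ext}
If a finite poset $S$ contains $S_{4h}$ as an induced subposet, then every linear description of $\Grm(S)$ has size at least $(3/2)^{h-1}$.
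\end{prop}

\begin{proof}
Let $\rho(x)$ be the join, in $S_{4h}$, of the grid points below $x$. The map $\rho:S\to S_{4h}$ is increasing and fixes the grid. With $r_d$ as in the proof of Theorem \ref{thm:grid}(b), put $P=\Id+L^{r_d}/4$, and define $L'_{x,y}=P(\rho(x),y)$ for $x\ne y$. This vanishes when $y$ is outside the grid, and depends affinely on $d$.

If $d\in\mathrm{CUT}_h$, then $P$ has a monotone update rule $X$, and the law of $X\circ\rho$ represents $L'$. Conversely, $L'$ has no jumps out of the grid. So a measure representing $L'$ restricts to one representing $L^{r_d}/4$, as in \cite[Lemma 4.1]{DLM}. Thus $\mathrm{CUT}_h$ is an affine preimage of $\Grm(S)$.
\end{proof}

For distributive lattices, which include the state spaces of the classical applications in \cite{PW}, large grids are the only obstacle.

\begin{theorem}
Let $\mathcal D$ be a class of finite distributive lattices closed under taking sublattices. If $\mathcal D$ omits some grid $S_n$, then realizable monotonicity on $\mathcal D$ is decidable in polynomial time, and the cones $\Grm(D)$, $D\in\mathcal D$, have linear descriptions of polynomial size. Otherwise the problem is NP-hard, and there are no descriptions of polynomial size.
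\end{theorem}

\begin{proof}
The second statement follows from Theorem \ref{thm:grid}. For the first, suppose that $D$ has $N$ elements and has no sublattice isomorphic to $S_{k+2}$.

Let $u,v$ have the same rank, which exceeds that of $u\wedge v$ by $j$. Take maximal chains $(u_i)$ and $(v_{i'})$ from $u\wedge v$ to $u$ and to $v$. By distributivity, the elements $u_i\vee v_{i'}$ form a sublattice isomorphic to $S_{j+1}$. Hence $j\le k$.

If an element has $s$ upper covers, these generate a Boolean lattice, which contains a pair $u,v$ with $j=\lfloor s/2\rfloor$. Hence $s\le2k+1$, and the same bound holds for lower covers. Any element of the same rank as $u$ is reached from $u$ by $j\le k$ steps down and $j$ steps up. Each level therefore has at most $\sum_{j\le k}(2k+1)^{2j}\le w$ elements, where $w=(2k+2)^{2k}$.

Form a layered directed graph whose vertices in layer $i$ are the maps from level $i$ to $D$. Join two maps on consecutive levels if together they preserve the order. Covering relations occur only between consecutive levels. So the increasing maps of $D$ are exactly the paths through all the layers. Every nonnegative flow through the layers is a nonnegative combination of such paths. Hence $\Grm(D)$ is a linear image of the cone of these flows, which has at most $N^{2w+1}$ variables.
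\end{proof}

\section{Conclusions}\label{sec:con}

We have classified all finite spin posets, and all sublattice-closed classes of finite distributive lattices, according to whether realizable monotonicity can be tested efficiently. The negative answers concerning polynomial time are conditional on $\mathrm P\ne\mathrm{NP}$. The lower bounds on linear descriptions, the failure of tests with a bounded number of copies, and the results in the quarter plane are unconditional.

Two natural subclasses remain open. The spin systems in the proof of Theorem \ref{thm:spin}(c) are not reversible, and we do not know whether the problem stays NP-complete for attractive heat-bath dynamics of a strictly positive measure. The walks of Theorem \ref{thm:undec} have special rates along lines of several slopes. We do not know whether realizable monotonicity is decidable for walks on $\Z^2$ whose rates depend only on $x_1-x_2$ and are constant when $|x_1-x_2|$ is large.

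\begin{thebibliography}{99}

\bibitem{AIIS} D. Avis, H. Imai, T. Ito and Y. Sasaki, Deriving tight Bell inequalities for 2 parties with many 2-valued observables from facets of cut polytopes, arXiv:quant-ph/0404014 (2004).

\bibitem{Con} J. H. Conway, FRACTRAN: a simple universal programming language for arithmetic, in \emph{Open Problems in Communication and Computation}, Springer, 1987, 4--26.

\bibitem{CMSSY} C. Cr\'epeau, A. Massenet, L. Salvail, L. Stinchcombe and N. Yang, Practical relativistic zero-knowledge for NP, arXiv:1912.08939 (2019).

\bibitem{DLM} P. Dai Pra, P.-Y. Louis and I. G. Minelli, Realizable monotonicity for continuous-time Markov processes, \emph{Stochastic Process. Appl.} 120 (2010), 959--982; arXiv:1603.02223.

\bibitem{DL} M. M. Deza and M. Laurent, \emph{Geometry of Cuts and Metrics}, Springer, 1997.

\bibitem{FM} J. A. Fill and M. Machida, Stochastic monotonicity and realizable monotonicity, \emph{Ann. Probab.} 29 (2001), 938--978.

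\bibitem{GS} S. Ginsburg and E. H. Spanier, Semigroups, Presburger formulas, and languages, \emph{Pacific J. Math.} 16 (1966), 285--296.

\bibitem{GHKR} A. Gupta, P. Hell, M. Karimi and A. Rafiey, Minimum cost homomorphisms to reflexive digraphs, arXiv:0708.2514 (2007).

\bibitem{KW} V. Kaibel and S. Weltge, A short proof that the extension complexity of the correlation polytope grows exponentially, \emph{Discrete Comput. Geom.} 53 (2015), 397--401.

\bibitem{Mac1} M. Machida, A complete characterization of monotonicity equivalence for continuous-time Markov processes, arXiv:2408.10840 (2024).

\bibitem{Mac2} M. Machida, Monotonicity equivalence and synchronizability for a system of probability distributions, arXiv:2408.10896 (2024).

\bibitem{Pet} E. Petrank, The hardness of approximation: gap location, \emph{Comput. Complexity} 4 (1994), 133--157.

\bibitem{Pit} I. Pitowsky, Correlation polytopes: their geometry and complexity, \emph{Math. Programming} 50 (1991), 395--414.

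\bibitem{PW} J. G. Propp and D. B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, \emph{Random Structures Algorithms} 9 (1996), 223--252.

\bibitem{WN} Z. Wang and M. Navascu\'es, Two dimensional translation-invariant probability distributions: approximations, characterizations and no-go theorems, arXiv:1703.05640 (2017).

\end{thebibliography}

\end{document}
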